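# Connectivity Problems Parameterized by Shrubdepth and Rankdepth in Polynomial Space

Claude

*Autonomous unpublished manuscript*

Dynamic programming over graph decompositions usually needs exponential space. For sparse graphs, this can often be avoided by passing from treewidth to treedepth. Nederlof, Pilipczuk, Swennenhuis and Węgrzycki did so for Hamiltonian Cycle. They asked whether connectivity problems admit a similar treatment on dense graphs, using the depth-bounded counterparts of cliquewidth and rankwidth.

We give a positive answer for all locally checkable colouring problems with connectivity and acyclicity constraints. Examples are Steiner Tree, Connected Dominating Set, Feedback Vertex Set and Longest Induced Path. Given a decomposition of depth $d$, each such problem can be solved deterministically in polynomial space. The running time is $2^{O(dk)}n^{O(1)}$ for tree-models with $k$ labels, $2^{O(dr^2)}n^{O(1)}$ for decompositions of cut-rank $r$, and $n^{O(dw)}$ for decompositions of mim-width $w$. In each case, the exponent is $O(d)$ times that of the known exponential-space algorithm.

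All three bounds follow from one theorem. It also covers some classes of unbounded shrubdepth, and on graphs of treedepth $d$ it runs in time $2^{O(d)}n^{O(1)}$.

## 1 Introduction

Many NP-hard problems can be solved in time $2^{O(t)}n^{O(1)}$ on graphs of treewidth $t$. Since the introduction of Cut&Count [10] and its deterministic successors [8], this includes problems with connectivity constraints. These algorithms store tables of exponential size, and Pilipczuk and Wrochna [19] gave evidence that this is unavoidable.

**Treedepth.** Shallow decompositions behave better. Given an elimination forest of depth $d$, time $2^{O(d)}n^{O(1)}$ and polynomial space suffice for domination and for counting perfect matchings [12, 19]. Hegerfeld and Kratsch [15] obtained the same bounds for several connectivity problems. Nederlof et al. [18] added Hamiltonian Cycle, with base $5$, which Kratsch [17] lowered to $4$. Bergougnoux, Chekan and Stamoulis [5] unified this line of work in a logical meta-theorem. All these algorithms use randomness to handle connectivity.

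**Dense graphs.** Graphs of small treedepth are sparse, whereas dynamic programming also works on many dense graphs. Locally checkable problems with connectivity and acyclicity constraints can be solved in time $2^{O(k)}n^{O(1)}$ for cliquewidth $k$, $2^{O(r^2)}n^{O(1)}$ for rankwidth $r$, and $n^{O(w)}$ for mim-width $w$ [6, 7, 9]. For connectivity, these algorithms maintain representative sets of partial solutions, and so rely heavily on memory. The final open question of [18] asks for polynomial-space counterparts parameterized by *shrubdepth* [13] and *rankdepth* [11].

The closest earlier work is by Bergougnoux, Chekan, Ganian, Kanté, Mnich, Oum, Pilipczuk and van Leeuwen [4]. On tree-models of depth $d$ with $k$ labels, they solve Independent Set and, with randomization, Dominating Set in time $2^{O(dk)}n^{O(1)}$ and polynomial space. Their algorithms do not cover connectivity or acyclicity. Moreover, a cut of rank $r$ may need $2^{\Omega(r)}$ labels, so the resulting bound for rankdepth is at least doubly exponential.

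**Our contribution.** We answer the question of [18] for the following family of problems. Fix integers $q,\theta\ge1$. An instance of $(q,\theta)$-Constrained Colouring consists of:

- an $n$-vertex graph $G$ and a set $L_v\subseteq[q]\times\{0,\dots,\theta\}^q$ for every vertex $v$;
- a bound $b_S\in\{0,\dots,n\}$ for every $S\subseteq[q]$, and a family $\mathcal A$ of subsets of $[q]$;
- nonnegative integer weights $\omega(v,a)$ for $v\in V(G)$ and $a\in[q]$, written in unary.

A colouring $\chi\colon V(G)\to[q]$ has weight $\omega(\chi)=\sum_v\omega(v,\chi(v))$. It is *feasible* if:

1. $\big(\chi(v),(\min\{\theta,|N(v)\cap\chi^{-1}(a)|\})_{a\in[q]}\big)\in L_v$ for every $v$;
2. $G[\chi^{-1}(S)]$ has at most $b_S$ components for every $S\subseteq[q]$;
3. $G[\chi^{-1}(S)]$ is a forest for every $S\in\mathcal A$.

The task is to list all weights attained by feasible colourings. An instance is *local* if $\mathcal A=\emptyset$ and $b_S=n$ for all $S$. Appendix B expresses the standard problems in this form, and Section 2 defines the decompositions.

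**Theorem 1.1.** *For fixed $q$ and $\theta$, the $(q,\theta)$-Constrained Colouring problem on inputs of size $N$ can be solved deterministically in space $N^{O(1)}$ and in time*

1. *$2^{O(dk)}N^{O(1)}$, given a tree-model of depth $d$ with $k$ labels;*
2. *$2^{O(dr^2)}N^{O(1)}$, given a decomposition tree of depth $d$ and cut-rank $r$;*
3. *$n^{O(dw)}N^{O(1)}$, given a decomposition tree of depth $d$ and mim-width $w$;*
4. *$2^{O(d)}N^{O(1)}$, given an elimination forest of depth $d$.*

The exponent in the space bound does not depend on $d$, $k$, $r$ or $w$. Under the conjecture used in [19], the dependence on $d$ in part 1 cannot be removed, even for Independent Set [4].

Part 4 also gives deterministic single-exponential, polynomial-space algorithms for Hamiltonian Cycle and the other problems of [18]; see Appendix B. This answers the derandomization question of that paper, although with a much larger base than the randomized algorithms have.

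We derive Theorem 1.1 from a statement about *labelled decompositions*. These are tree-models in which every node has its own labelling and adjacency may depend on the order of the children. Each node has a cost, and costs add up along root-to-leaf paths.

**Theorem 1.2.** *For fixed $q$ and $\theta$, given a labelled decomposition of cost $D$, the $(q,\theta)$-Constrained Colouring problem can be solved deterministically in time $2^{O(D)}N^{O(1)}$ and space $N^{O(1)}$. For local instances, the minimum weight of a feasible colouring can be found within the same bounds even if the weights are arbitrary integers written in binary.*

This goes beyond bounded shrubdepth. For example, half graphs have unbounded shrubdepth but have labelled decompositions of cost $2$.

**Our techniques.** A node of a shallow decomposition may have many children, and every two of them may interact. We show that, for any solution, these interactions can be routed through a few *witness* vertices. The witnesses preserve neighbour counts, components and cycles simultaneously. Small representatives for a single cut are a known tool [3, 9, 16]. Here one set serves all cuts between the children at once.

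Guessing the identities of the witnesses would cost a power of $n$. We therefore guess only their labels and colours, and treat each witness as a token to be claimed by one child. Further tokens certify that no relevant edge was missed. Every vertex can then check its part of the certificate locally.

Connectivity is expressed through the matrix-tree theorem, as in the determinant-based approach [8], in its exterior-algebra form [1]. The whole computation becomes a weighted program with a small stack whose cells change at most once. We evaluate such programs by divide and conquer in the style of Savitch [20] and of Gurevich and Shelah [14]. To avoid a quasipolynomial overhead, we handle all pairs of endpoints in one call, a known device described in [2, Appendix A].

**Organization of the paper.** Section 2 defines the decompositions and derives Theorem 1.1 from Theorem 1.2. Section 3 constructs the witnesses, and Section 4 turns them into locally testable certificates. Section 5 proves Theorem 1.2 assuming a lemma on stack programs, which is proved in Section 6. Section 7 lists open problems.

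## 2 Preliminaries

**Notation.** Graphs are simple and undirected, and logarithms are binary. We write $[k]=\{1,\dots,k\}$. For a graph $H$, the set $N_H(X)$ is the union of the open neighbourhoods of the vertices of $X$, so it may meet $X$. Constants hidden in $O(\cdot)$ depend only on $q$ and $\theta$.

**Decomposition trees.** A *decomposition tree* of $G$ is a rooted tree whose leaves are the vertices of $G$. We assume that every inner node has at least two children and that the children are ordered. The *depth* is the largest number of inner nodes on a root-to-leaf path.

Let $V_u$ be the set of leaves below a node $u$. We identify a child $x$ with the set $V_x$. For an inner node $u$, let $G_u$ be the graph on $V_u$ formed by the edges of $G$ between different children of $u$. Every edge of $G$ belongs to exactly one $G_u$.

A *cut at $u$* is the bipartite graph between a union $A$ of children of $u$ and $V(G)\setminus A$. The tree has *cut-rank* at most $r$ if the biadjacency matrices of all these cuts have rank at most $r$ over $\mathbb F_2$. It has *mim-width* at most $w$ if none of these cuts has an induced matching with more than $w$ edges. We take $r,w\ge1$. A rankdepth decomposition [11], rooted at its centre, bounds both the depth and the cut-rank.

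An *elimination forest* is a rooted forest on $V(G)$ in which the ends of every edge of $G$ are comparable. Its depth is the largest number of vertices on a root-to-leaf path.

**Labelled decompositions.** A *triangle of order $h$* in a $0/1$ matrix $M$ consists of rows $i_1,\dots,i_h$ and columns $j_1,\dots,j_h$ such that
$$M[i_s,j_s]=1\ \text{ for all } s,\qquad M[i_s,j_t]=0\ \text{ for all } s<t.$$
The largest order of a triangle is invariant under transposition.

**Definition 2.1.** A *labelled decomposition* is a decomposition tree in which every inner node $u$ has a labelling $\lambda_u\colon V_u\to[k_u]$ and a $0/1$ matrix $M_u$ of size $k_u\times k_u$. Whenever $x$ lies in an earlier child of $u$ than $y$, we require
$$xy\in E(G)\iff M_u[\lambda_u(x),\lambda_u(y)]=1.$$
The node also has a number $h_u\in[k_u]$, and is declared to be of one of two kinds:

- **(T)** $M_u$ has no triangle of order greater than $h_u$;
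- **(I)** $\lambda_u$ is injective, and no cut at $u$ has an induced matching with more than $h_u$ edges.

The *cost* of $u$ is
$$c_u=\min\{k_u,\ h_u\lceil\log(2k_u)\rceil\}.$$
The cost of the decomposition is the largest sum of costs on a root-to-leaf path.

We may assume that $k_u\le n$. Note that $1\le h_u\le c_u$, and that (T) always holds with $h_u=k_u$.

**Observation 2.2.** *A multiset of $O(h_u)$ elements of $[k_u]\times[q]$ can be encoded with $O(c_u)$ bits.*

Indeed, we can either list the elements or write all $qk_u$ multiplicities in unary.

The next lemma is proved in Appendix A.

**Lemma 2.3.** *A decomposition tree of cut-rank at most $r$ can be extended in polynomial time to a labelled decomposition in which every node has cost $O(r^2)$.*

*Proof of Theorem 1.1 assuming Theorem 1.2.* A tree-model with $k$ labels is a labelled decomposition with symmetric matrices in which all nodes use the same labelling. Its cost is at most $dk$, which gives part 1. Part 2 follows from Lemma 2.3.

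For part 3, give every vertex its own label and let $M_u$ be the adjacency matrix of $G_u$. Every node is then of kind (I), with cost $O(w\log n)$.

For part 4, consider every non-leaf vertex $v$ of the elimination forest. Create an inner node whose children are the leaf $v$ and the trees built for the children of $v$. Three labels suffice at this node: $v$, the neighbours of $v$, and the remaining vertices. If there are several trees, join them under a root with one label. The cost is at most $3d+1$. ∎

From now on we fix an instance and a labelled decomposition of cost $D$.

## 3 The Witness part

A *private system* at $u$ is a sequence of pairs $(x_1,y_1),\dots,(x_m,y_m)$ such that $x_sy_t\in E(G_u)$ if and only if $s=t$.

**Lemma 3.1.** *A private system at $u$ has at most $4h_u$ pairs.*

*Proof.* Suppose that $u$ is of kind (T). Consider the pairs in which $x_t$ lies in an earlier child than $y_t$, and sort them by the child containing $x_t$. For $s<t$, the vertex $x_s$ lies in an earlier child than $y_t$, so $M_u[\lambda_u(x_s),\lambda_u(y_t)]=0$. These pairs give a triangle, so there are at most $h_u$ of them. The same argument, with $x$ and $y$ exchanged, applies to the other pairs.

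Suppose that $u$ is of kind (I). Put each child into a set $A$ independently with probability $1/2$. The vertices $x_t$ and $y_t$ lie in different children, so $x_t\in A$ and $y_t\notin A$ with probability $1/4$. The pairs for which this happens form an induced matching in a cut at $u$. Hence $m/4\le h_u$. ∎

**Lemma 3.2.** *Let $X\subseteq V_u$.*

1. *Some $X_0\subseteq X$ of size at most $4h_u$ satisfies $N_{G_u}(X_0)=N_{G_u}(X)$.*
2. *There is $X_1\subseteq X$ of size at most $8h_u$ such that deleting from $G_u[X]$ all edges disjoint from $X_1$ preserves the vertex sets of its components.*
3. *If $G_u[X]$ is a forest, then it has a vertex cover of size at most $8h_u$.*

*Proof.* For part 1, take an inclusion-minimal $X_0$ with the required neighbourhood. Each of its vertices has a neighbour adjacent to no other vertex of $X_0$. This gives a private system, and Lemma 3.1 applies.

For part 2, note that every non-isolated vertex of $G_u[X]$ has a neighbour in $X_0$. If we keep only the edges meeting $X_0$, these vertices therefore lie in at most $4h_u$ components. Restoring at most $4h_u$ edges recovers the components of $G_u[X]$. Obtain $X_1$ by adding one end of each restored edge to $X_0$.

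For part 3, contract the edges of a maximum matching, of size $\nu$. The result is a forest, so at least $\nu/2$ of the contracted vertices are pairwise non-adjacent. The corresponding edges form a private system. Thus $\nu\le8h_u$, and Kőnig's theorem gives the vertex cover. ∎

Let $\chi$ be a colouring and let $W\subseteq V_u$. For $a\in[q]$ and $S\in\mathcal A$, put
$$
\begin{aligned}
P_a&=\{v\in V_u:\ |N_{G_u}(v)\cap W\cap\chi^{-1}(a)|<\theta\},\\
Z_a&=(V_u\cap\chi^{-1}(a))\setminus W,\\
Z_S&=(V_u\cap\chi^{-1}(S))\setminus W.
\end{aligned}
$$
The pairs $(P_a,Z_a)$ and $(Z_S,Z_S)$ are the *conflict pairs* at $u$. A pair $(P,Z)$ is *clean* if no edge of $G_u$ has one end in $P$ and the other in $Z$. We call $W$ a *witness set* at $u$ if all conflict pairs are clean.

Given a witness set $W_u$ at every inner node, let $G'$ be the spanning subgraph of $G$ that keeps, for each $u$, the edges of $G_u$ meeting $W_u$.

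**Lemma 3.3.** *Let $\chi$ be a colouring.*

1. *For any witness sets $W_u$, we have $G'[\chi^{-1}(S)]=G[\chi^{-1}(S)]$ for all $S\in\mathcal A$. Moreover, for every vertex $v$ and colour $a$,*
$$\min\{\theta,|N_G(v)\cap\chi^{-1}(a)|\}=\min\Big\{\theta,\sum_{u}|N_{G_u}(v)\cap W_u\cap\chi^{-1}(a)|\Big\},\tag{1}$$
*where $u$ ranges over the inner nodes above $v$.*
2. *If $\chi$ is feasible, then there are witness sets with $|W_u|\le\kappa h_u$, where $\kappa=4\theta q+16\cdot2^q$, such that $G'[\chi^{-1}(S)]$ and $G[\chi^{-1}(S)]$ have equally many components for every $S\subseteq[q]$.*

*Proof.* The first claim of part 1 holds because $(Z_S,Z_S)$ is clean at every node. If some summand in (1) is at least $\theta$, both sides equal $\theta$. Otherwise $v\in P_a$ at every node $u$ above $v$. Then all neighbours of colour $a$ that $v$ has in $G_u$ belong to $W_u$, and (1) follows.

For part 2, we build $W_u$ in three stages.

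First, for each colour $a$, start from $X=V_u\cap\chi^{-1}(a)$. Repeat $\theta$ times: apply Lemma 3.2(1) and move $X_0$ from $X$ to $W_u$. A vertex with a neighbour in the remaining set has a neighbour in each of the $\theta$ disjoint moved sets. Hence $(P_a,Z_a)$ is clean.

Second, for each $S\in\mathcal A$, add a vertex cover of the forest $G_u[V_u\cap\chi^{-1}(S)]$, using Lemma 3.2(3). This makes $(Z_S,Z_S)$ clean.

Third, for each $S\subseteq[q]$, add the set $X_1$ that Lemma 3.2(2) gives for $V_u\cap\chi^{-1}(S)$.

Enlarging $W_u$ only shrinks the sets in the conflict pairs, so clean pairs remain clean. The size bound follows by adding up the three stages. By the third stage, the ends of every edge of $G[\chi^{-1}(S)]$ are connected in $G'[\chi^{-1}(S)]$. ∎

## 4 From witnesses to local tests

We next verify that a pair is clean without comparing different children directly. For this we use *tokens*. Each token of $u$ is *held* by exactly one child of $u$. A vertex $v\in V_u$ is told only the *relative position* of each token: whether its holder is earlier than, equal to, or later than the child containing $v$.

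**Lemma 4.1.** *For every inner node $u$ there are two polynomial-time tests, the $P$-test and the $Z$-test, with the following property. Each test takes a vertex $v\in V_u$, a string of $O(c_u)$ bits called the guard, and the relative positions of $2h_u$ tokens called keys. A pair $(P,Z)$ is clean if and only if, for some guard and some choice of key holders, all vertices of $P$ pass the $P$-test and all vertices of $Z$ pass the $Z$-test.*

*Proof.* We write $M$, $\lambda$ and $h$ for $M_u$, $\lambda_u$ and $h_u$.

For kind (I), the keys are ignored. The guard encodes, through their labels, a set $P_0$ of at most $4h$ vertices. The $P$-test checks that $N_{G_u}(v)\subseteq N_{G_u}(P_0)$. The $Z$-test checks that $v\notin N_{G_u}(P_0)$. If all tests pass, the pair is clean. Conversely, for a clean pair we take $P_0\subseteq P$ from Lemma 3.2(1).

For kind (T), call an edge $vz$ *forward* if $v\in P$, $z\in Z$, and $v$ lies in an earlier child than $z$. We exclude forward edges using $h$ keys. The other edges are excluded in the same way, after reversing the order of the children and transposing $M$.

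The guard encodes a set $I$ of at most $h$ labels. The $s$-th smallest label of $I$ is assigned the $s$-th key. The tests are as follows.

- A vertex $v$ passes the $P$-test if, for every $j$ with $M[\lambda(v),j]=1$, there is $i\in I$ with $M[i,j]=1$ whose key is held by the child of $v$ or by an earlier child.
- A vertex $z$ passes the $Z$-test if no $i\in I$ with $M[i,\lambda(z)]=1$ has its key held by a child strictly earlier than that of $z$.

If $vz$ is a forward edge and $v$ passes, then taking $j=\lambda(z)$ shows that $z$ fails.

Conversely, suppose that there are no forward edges. Scan $P$ in the order of the children. Select a vertex whenever its row of $M$ has a $1$ in a column where all previously selected rows have $0$. The selected rows and these columns form a triangle, so at most $h$ vertices are selected, and their labels are distinct.

Let $I$ be the set of these labels, and give each key to the child of the corresponding selected vertex. Unused keys are placed arbitrarily. Every vertex of $P$ passes by construction. If some $z\in Z$ failed, it would have a forward edge from a selected vertex.

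For both kinds, the guard has $O(c_u)$ bits by Observation 2.2. ∎

**Certificates.** A *profile* of an inner node $u$ consists of a guard for each conflict pair and a sorted list of at most $\kappa h_u$ elements of $[k_u]\times[q]$. The positions of the list are the *slots* of $u$, so each slot has a label and a colour. A profile takes $O(c_u)$ bits.

A *certificate* consists of a colouring $\chi$ and, for every inner node $u$:

- a profile of $u$;
- distinct *occupants* in $V_u$ for the slots, each having the label and colour of its slot;
- holders for the $2h_u$ keys of each conflict pair.

Let $W_u$ be the set of occupants. We regard a slot as a token held by the child containing its occupant. Thus $u$ has $O(h_u)$ tokens.

The *view* of a vertex $v$ consists of $\chi(v)$ and, for every inner node $u$ above $v$, the profile of $u$, the relative positions of its tokens, and the slot occupied by $v$, if any.

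The view determines which slots of $u$ have an occupant adjacent to $v$ in $G_u$. Indeed, for a slot with label $i$, this happens exactly when its holder is earlier and $M_u[i,\lambda_u(v)]=1$, or its holder is later and $M_u[\lambda_u(v),i]=1$. The view therefore determines the right-hand side of (1), and also whether $v$ belongs to each of $P_a$, $Z_a$ and $Z_S$.

We say that $v$ *accepts* its view if both of the following hold:

- At every inner node above $v$, and for every conflict pair $(P,Z)$, it passes the $P$-test if $v\in P$ and the $Z$-test if $v\in Z$.
- Its colour and the numbers on the right-hand side of (1) form an element of $L_v$.

A certificate is *valid* if all vertices accept.

**The auxiliary graphs.** For a valid certificate and $S\subseteq[q]$, we define a graph $K_S$. Its nodes are the vertices and slots whose colours belong to $S$. For every vertex $v$ with $\chi(v)\in S$ and every inner node $u$ above $v$, we add:

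- an edge from $v$ to the slot of $u$ that it occupies, if there is one;
- an edge from $v$ to each slot of $u$ whose colour is in $S$ and whose occupant is adjacent to $v$ in $G_u$, unless $v$ occupies a later slot in the list of $u$.

The edges at $v$ are determined by its view, and there are $O(D)$ of them.

The edges of the first type form disjoint stars. Contracting them gives $G'[\chi^{-1}(S)]$, with each edge appearing exactly once. Hence $K_S$ and $G'[\chi^{-1}(S)]$ have equally many components, and one is a forest if and only if the other is.

**Lemma 4.2.** *A colouring is feasible if and only if it belongs to a valid certificate in which every $K_S$ has at most $b_S$ components and every $K_S$ with $S\in\mathcal A$ is a forest.*

*Proof.* Given a feasible colouring, take the witness sets of Lemma 3.3(2), and the guards and key holders of Lemma 4.1. By (1), the certificate is valid. The conditions on $K_S$ follow from Lemma 3.3 and the preceding paragraph.

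Conversely, in a valid certificate every $W_u$ is a witness set by Lemma 4.1. Lemma 3.3(1) then gives the first and third feasibility conditions. The second holds because $G[\chi^{-1}(S)]$ has no more components than its spanning subgraph $G'[\chi^{-1}(S)]$. ∎

## 5 The Count part

We sum over all valid certificates by means of the following kind of computation.

**Definition 5.1.** A *stack program* of length $m$ and height at most $B$ over a semiring consists of:

- numbers $\operatorname{ht}(0),\dots,\operatorname{ht}(m)\in\{0,\dots,B\}$, where $\operatorname{ht}(0)=\operatorname{ht}(m)=0$ and consecutive numbers differ by at most one;
- matrices $A_1,\dots,A_m$, where the rows of $A_p$ are indexed by $\{0,1\}^{\operatorname{ht}(p-1)}$ and its columns by $\{0,1\}^{\operatorname{ht}(p)}$.

We require that $A_p[\sigma,\sigma']=0$ unless $\sigma_i\le\sigma'_i$ at every position $i$ present in both words. The *value* of the program is the only entry of $A_1\cdots A_m$.

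In words, a cell may change from $0$ to $1$ while it is on the stack, but never back.

**Lemma 5.2.** *The value of a stack program can be computed using $2^{O(B)}m^{O(1)}$ elementary steps, semiring operations and queries to matrix entries. The computation stores $(B+m)^{O(1)}$ bits and semiring elements.*

We postpone the proof to Section 6.

**Rooted forests.** For a finite set $U$, take anticommuting generators $\xi_z,\eta_z$ for $z\in U$, each with square zero. Put
$$\rho_z=\xi_z\eta_z,\qquad \delta_{yz}=(\xi_y-\xi_z)(\eta_y-\eta_z).$$
These elements have even degree, so they commute with all elements. The *top coefficient* of an element is its coefficient at $\prod_{z\in U}\rho_z$. We need the following standard form of the matrix-tree theorem.

**Lemma 5.3.** *Let $F$ be a set of edges on $U$, and let $R\subseteq U$. The top coefficient of $\prod_{z\in R}\rho_z\prod_{e\in F}\delta_e$ is $1$ if $(U,F)$ is a forest with exactly one element of $R$ in each component. Otherwise it is $0$.*

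*Proof.* By comparing degrees, we may assume that $|R|+|F|=|U|$. Let $Q$ be the square matrix with rows $\mathbf e_z$ for $z\in R$ and $\mathbf e_y-\mathbf e_z$ for $yz\in F$. The product arises from $\prod_z\rho_z$ by applying $Q$ to both families of generators. Its top coefficient is therefore $(\det Q)^2$.

If some component avoids $R$, its indicator vector lies in the kernel of $Q$. Otherwise, the equality $|R|+|F|=|U|$ forces every component to be a tree with exactly one root. Listing parents before children then makes $Q$ triangular with diagonal entries $\pm1$. ∎

*Proof of Theorem 1.2 assuming Lemma 5.2.* A *site* is a vertex of $G$ or one of the $\kappa h_u$ potential slots of an inner node $u$. For each $S\subseteq[q]$, take a separate family of generators indexed by the sites, and a formal variable $\beta_S$. For a valid certificate, define
$$
\Psi_S=\prod_{z\notin V(K_S)}\rho_z\ \prod_{z\in V(K_S)}(1+\beta_S\rho_z)\ \prod_{e\in E(K_S)}
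\begin{cases}\delta_e&\text{if }S\in\mathcal A,\\ 1+\delta_e&\text{otherwise.}\end{cases}\tag{2}
$$
By Lemma 5.3, the top coefficient $\psi_S$ of $\Psi_S$ is a polynomial in $\beta_S$ with nonnegative coefficients. It is zero if $S\in\mathcal A$ and $K_S$ has a cycle. Otherwise it is nonzero, and its lowest degree is the number of components of $K_S$. Let
$$\mathcal P=\sum_{\text{valid certificates}}\alpha^{\omega(\chi)}\prod_{S\subseteq[q]}\psi_S .$$
Nothing cancels in this sum. By Lemma 4.2, a feasible colouring of weight $g$ exists if and only if $\mathcal P$ contains a monomial $\alpha^g\prod_S\beta_S^{e_S}$ with $e_S\le b_S$ for all $S$. It remains to compute $\mathcal P$.

*The cells.* Our program uses three types of cells.

- A *guess cell* is pushed with either value, never changes, and may be popped with either value.
- A *flag* is pushed as $0$ and may be popped only as $1$. A step that tries to set a flag that is already $1$ has weight zero.
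- A *generator cell* belongs to one generator. It is pushed and popped like a flag. The generator cells equal to $1$, read from bottom to top, represent a monomial.

All permitted pushes and pops have weight one. A step that *multiplies by* an even element $f$ passes from a monomial $X$ to a monomial $X'$ with weight equal to the coefficient of $X'$ in $Xf$. All these steps respect Definition 5.1.

*The program.* Traverse the decomposition depth-first, visiting children in their order.

1. On entering an inner node $u$, push guess cells for a profile. We fix one code for each profile and give all other codes weight zero. Push a *held* flag for every potential token, an *occupied* flag for every potential slot, and the generator cells of these slots. Then, in one step, set both flags of every unused slot and multiply by the factors of (2) belonging to the sites of $u$, for all $S$.
2. Before visiting a child of $u$, push guess cells specifying the tokens it holds, and set their held flags. Pop these guess cells after the visit.
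3. At a leaf $v$, push guess cells for its colour and for the slot, if any, that it occupies at each node above it. Push its generator cells. The stack now specifies the view of $v$: a token not held by the current child is earlier if its held flag is set, and later otherwise. The next step has weight zero unless $v$ accepts and each chosen slot has the right label and colour and is held by the child containing $v$. This step sets the corresponding occupied flags. It also multiplies by $\alpha^{\omega(v,\chi(v))}$ and by the factors of (2) belonging to $v$ and its edges, for all $S$.
4. On leaving a node or a leaf, pop the cells pushed on entering it.

*Correctness.* The flags force every token to be held once and every used slot to be occupied once. Hence the admissible histories of guess cells and flags correspond exactly to the valid certificates.

Fix such a history. Every factor of (2) is applied once, at a time when all its generators are on the stack. Popping a generator keeps the monomials that contain it and removes it from their right end. Later factors are even and do not involve this generator, so they commute with it.

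Summing over the generator cells therefore gives the coefficient, in $\alpha^{\omega(\chi)}\prod_S\Psi_S$, of the product of all generators in the reverse order of popping. If we push each $\xi_z$ immediately before its $\eta_z$, this is the product of all the $\rho_z$. Thus the value of the program is $\mathcal P$.

*Complexity.* An inner node on the current path contributes $O(c_u)$ cells, and a leaf contributes $O(D)$. The height is therefore $O(D)$, and the length is polynomial.

Each step multiplies by $O(D)$ factors, each having at most five terms. By enumerating the terms of their product, we can compute any matrix entry in time $2^{O(D)}N^{O(1)}$ and polynomial space.

There are $2^q+1$ formal variables. Every value stored in the proof of Lemma 5.2 is a sum, over some sequences of stack words, of products of consecutive matrix entries. Its degree and the bit lengths of its coefficients are therefore polynomial in $N$. Lemma 5.2 now gives the claimed bounds.

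For local instances, Lemma 4.2 imposes no condition on the graphs $K_S$. We omit the generators and run the same program over the $(\min,+)$ semiring. Forbidden steps have weight $+\infty$, the step at an accepting leaf $v$ has weight $\omega(v,\chi(v))$, and all other steps have weight $0$. The value is the minimum weight of a feasible colouring. Only additions and comparisons are used, so the weights may be written in binary. ∎

## 6 Evaluation of stack programs

*Proof of Lemma 5.2.* A *run* on a time interval $[p,p']$ is a sequence of stack words in which no cell changes from $1$ to $0$. Its weight is the ordered product of the corresponding matrix entries. The entry $(A_{p+1}\cdots A_{p'})[\sigma,\sigma']$ is the total weight of the runs from $\sigma$ to $\sigma'$.

*Queries.* A *query* is a tuple $(\sigma,\sigma',\mu,\ell)$, where both words have length between $\mu$ and $B$, and $\sigma\le\sigma'$ on the first $\mu$ positions. An interval $[p,p']$ with $p<p'$ *matches* the query if
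$$\operatorname{ht}(p)=|\sigma|,\qquad \operatorname{ht}(p')=|\sigma'|,\qquad \min_{p\le y\le p'}\operatorname{ht}(y)=\mu,\qquad p'-p\le2^\ell.$$
The answer lists $(A_{p+1}\cdots A_{p'})[\sigma,\sigma']$ for all matching intervals. The value of the program is part of the answer to the query with two empty words, $\mu=0$ and $\ell=\lceil\log m\rceil$.

Let $\Delta$ be the number of positions among the first $\mu$ where $\sigma$ and $\sigma'$ differ. Define
$$t=\Delta+(|\sigma|-\mu)+(|\sigma'|-\mu),\qquad \Phi=t+4(B-\mu)+3\ell,\qquad s=\lfloor t/8\rfloor+1.$$
We will answer the query using $2^{O(t+1)}$ queries, each of potential at most $\Phi-(t+1)/4$. Intervals of length one are answered directly, so we consider longer ones.

*Dividing a run.* Call a time $y\in[p,p']$ *low* if $\operatorname{ht}(y)\le\mu+s$. Let $a$ and $b$ be the first and last low times. For a given run, let $g(y)$ be the number of cells among the first $\mu$ that change between times $p$ and $y$. This function is nondecreasing and goes from $0$ to $\Delta$.

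Mark the following times, whenever they exist:

- $p$, $a$, $b$ and $p'$;
- the last low time at most $(a+b)/2$, and the first low time greater than $(a+b)/2$;
- the last low time with $g\le\Delta/2$, and the first low time with $g>\Delta/2$.

The marks divide $[p,p']$ into at most seven pieces, each with at least one low end.

Only the last two marks depend on the run. If both exist, they are consecutive low times, and if only one exists, it is $a$ or $b$. Since $g$ is monotone, any other run with the same words at the marked times has the same marks. Moreover, given a proposed set of times and the words at those times, we can check in polynomial time whether the rule produces exactly these marks.

*The potential drops.* Consider a piece $[y,y']$ of length at least two, with minimum height $\mu'\ge\mu$. Let $t'$ and $\Phi'$ be the quantities associated with its query. At most $\mu'-\mu$ of its first $\mu'$ cells lie above position $\mu$, so
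$$t'\le\big(g(y')-g(y)\big)+\big(\operatorname{ht}(y)-\mu\big)+\big(\operatorname{ht}(y')-\mu\big).\tag{3}$$

Suppose first that no low time lies strictly inside the piece. Each low end is then adjacent to a time that is not low, so $\mu'=\mu+s$. Every end is low or is an end of $[p,p']$, so (3) gives $t'\le t+2s$. Keeping $\ell$ unchanged, we obtain
$$\Phi'\le\Phi+2s-4s\le\Phi-(t+1)/4.$$

Suppose now that a low time lies strictly inside the piece. Then the piece is contained in $[a,b]$, and both its ends are low. By the choice of marks, it lies on one side of $(a+b)/2$, and its values of $g$ lie on one side of $\Delta/2$. Its length is therefore at most $2^{\ell-1}$, and (3) gives
$$t'\le t/2+2s\le3t/4+2.$$
Replacing $\ell$ by $\ell-1$, we obtain
$$\Phi'\le\Phi-t/4+2-3\le\Phi-(t+1)/4.$$

*The recursion.* A *pattern* specifies the number of pieces and the words at the marks. For each piece, it also either declares that the piece has length one, or gives its values $\mu'\in\{\mu,\dots,\mu+s\}$ and $\ell'\in\{\ell-1,\ell\}$. A pattern does not specify the times of the marks.

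A word at an internal mark lies between $\sigma$ and $\sigma'$ on the first $\mu$ positions, and has at most $s$ further positions. There are at most $2^{\Delta+s+1}$ such words, and hence $2^{O(t+1)}$ patterns. We discard every pattern in which a longer piece does not give a query of potential at most $\Phi-(t+1)/4$. By the preceding analysis, no run has a discarded pattern.

Process the remaining patterns one at a time. For each, answer its at most seven queries recursively. Then enumerate all matching intervals and all placements of the marks, of which there are $O(m^8)$. Keep a placement if the marking rule yields exactly these marks and this pattern. For each kept placement, multiply the values of the pieces in order and add the product to the answer for that interval.

This product is the total weight of the runs that have the prescribed words at the prescribed marks. Every run is counted exactly once, so the answer is correct.

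*Complexity.* For some absolute constant $c$, a query makes at most $2^{c(t+1)}$ recursive calls. By induction on the potential, its recursion tree has at most $2^{4(c+1)\Phi}$ nodes. The initial potential is $4B+3\lceil\log m\rceil$, so the total work is $2^{O(B)}m^{O(1)}$.

The potential is nonnegative and drops by at least $1/4$ with each call. Hence the recursion depth is $O(B+\log m)$. Each active call stores one pattern and $O(m^2)$ semiring elements. ∎

This completes the proof of Theorem 1.2.

## 7 Conclusion and Further Research

We have shown that connectivity and acyclicity constraints can be handled deterministically in polynomial space on shallow decompositions of dense graphs. Several questions remain.

**The base of the exponent.** We did not optimize constants, and we do not improve the randomized $4^dn^{O(1)}$ bound of [17] for Hamiltonian Cycle. The question from [18] of reaching $(2+\sqrt2)^dn^{O(1)}$ in polynomial space is not settled here.

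**Rank over the rationals.** The rank of a $0/1$ matrix over $\mathbb F_2$ is at most its rank over $\mathbb Q$, so Theorem 1.1(2) also applies to rational cut-rank $r$. With exponential space, however, $2^{O(r\log r)}n^{O(1)}$ time suffices in that setting [7]. Is $2^{O(dr\log r)}n^{O(1)}$ achievable in polynomial space?

**Finding decompositions.** As in [4, 5, 15, 18], the decomposition is part of the input. Can a labelled decomposition of cost $O(D)$ be found in time $2^{O(D)}n^{O(1)}$ whenever one of cost $D$ exists?

## Appendix A. Labels for decompositions of small cut-rank

*Proof of Lemma 2.3.* Fix an inner node $u$. We work over $\mathbb F_2$ and write $e(x,y)$ for the adjacency indicator.

We maintain vertices $x_1,\dots,x_s$ and $y_1,\dots,y_s$ in $V_u$, starting with $s=0$, such that:

- no child contains both some $x_i$ and some $y_j$;
- the matrix $K=(e(x_i,y_j))_{i,j}$ is invertible.

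Then $K$ is a submatrix of a cut at $u$, so $s\le r$. Call the at most $2r$ children containing these vertices *exceptional*, and let $X$ be their union.

Define the row vector $a(x)=(e(x,y_j))_j$ and the column vector $b(y)=(e(x_i,y))_i$. Suppose that vertices $x,y$ in different non-exceptional children violate
$$e(x,y)=a(x)K^{-1}b(y).\tag{4}$$
By the Schur complement formula, appending $x$ and $y$ to the two sequences keeps $K$ invertible. The first invariant is preserved as well. After at most $r$ such steps, (4) holds for all these pairs.

Label each vertex of $V_u\setminus X$ by its neighbourhood in $X$. Label each vertex of $X$ by its child and its neighbourhood outside that child. A matrix of rank at most $r$ over $\mathbb F_2$ has at most $2^r$ distinct rows and at most $2^r$ distinct columns. Hence $k_u\le(2r+1)2^r$.

The labels determine adjacency between different children. For two vertices outside $X$, this follows from (4). If at least one vertex lies in $X$, then replacing either vertex by another with the same label preserves adjacency, by the definition of the labels. We may therefore set $M_u[i,j]=1$ exactly when some edge of $G_u$ has ends labelled $i$ and $j$. This matrix is symmetric.

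Consider a triangle of order $h$ in $M_u$. Realize each of its diagonal entries by an edge $v_tz_t$ of $G_u$, where $v_t$ has the row label and $z_t$ has the column label. For a random union $A$ of children, we have $v_t\in A$ and $z_t\notin A$ with probability $1/4$. Hence some cut at $u$ contains a triangular submatrix with unit diagonal and order at least $h/4$. It follows that $h\le4r$.

Thus $u$ is of kind (T) with $h_u=\min\{k_u,4r\}$, and
$$c_u\le4r\big\lceil\log\big(2(2r+1)2^r\big)\big\rceil=O(r^2).\qquad∎$$

## Appendix B. Problem Definitions

Each problem below asks for a vertex set $X$, represented by two colours, *in* and *out*. Connectivity of $G[X]$ is imposed by $b_{\{\mathrm{in}\}}=1$, and acyclicity by $\{\mathrm{in}\}\in\mathcal A$. The threshold $\theta=3$ suffices throughout.

| Problem | Local condition | Condition on $G[X]$ | Goal |
|---|---|---|---|
| Independent Set | No vertex of $X$ has a neighbour in $X$ | none | maximize |
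| Dominating Set | Every vertex outside $X$ has a neighbour in $X$ | none | minimize |
| Connected Dominating Set | As for Dominating Set | connected | minimize |
| Connected Vertex Cover | No two vertices outside $X$ are adjacent | connected | minimize |
| Steiner Tree (vertex weights) | All terminals lie in $X$ | connected | minimize |
| Feedback Vertex Set (the complement of $X$) | none | forest | maximize |
| Longest Induced Path | Every vertex of $X$ has at most two neighbours in $X$ | tree | maximize |

The Partial Cycle Cover problem of [18] asks for at most $k$ vertex-disjoint cycles covering exactly $\ell$ vertices. To express it, subdivide every edge. In an elimination forest, place each new vertex below the deeper end of its edge, which increases the depth by at most one.

Require every vertex of $X$ to have exactly two neighbours in $X$, and allow $X$ at most $k$ components. Give weight one to the original vertices in $X$ and weight zero to all others. The required cycles exist exactly when weight $\ell$ is attained.

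By Theorem 1.1(4), Partial Cycle Cover can therefore be solved deterministically in time $2^{O(d)}n^{O(1)}$ and polynomial space. Hamiltonian Cycle, Long Cycle and Min Cycle Cover are special cases. For Long Path and Hamiltonian Path, add a universal vertex: for $\ell\ge2$, the new graph has a cycle on $\ell+1$ vertices exactly when the original graph has a path on $\ell$ vertices.
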